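\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theoremintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\J}{\overrightarrow{F}}
\newcommand{\GR}{\mathrel{\mathcal R}}
\newcommand{\GL}{\mathrel{\mathcal L}}
\newcommand{\hG}{\widehat G}

\begin{document}

\title{On subgroups of R. Thompson's group $F$\\ which are closed under addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golan and Sapir showed that Jones' subgroup $\J$ of R. Thompson's group $F$ is closed under a natural operation of addition and is isomorphic to $F_3$. We extend this result to all finitely generated subgroups of $F$ which are closed under addition and fix no point of $(0,1)$. Up to a flip, each of them lies between a subgroup $\J_{n,j}$, defined by a weighted sum of digits modulo $n$, and the derived subgroup of $\J_{n,j}$. The group $\J_{n,j}$ is finitely generated exactly when a certain group $G_{n,j}$ of Fibonacci type is finite. In that case, with one possible exception up to the flip, $\J_{n,j}$ is isomorphic to $F_{N+1}$ where $N=\gcd(n,j)|G_{n,j}|$. Besides the two known series, this gives a third infinite series and sporadic copies of $F_9$, $F_{12}$, $F_{25}$, $F_{113}$, $F_{121}$ and $F_{590491}$. Each finitely generated $\J_{n,j}$ is its own commensurator in $F$. The main tool is a topological criterion for a diagram group to be a Higman--Thompson group.
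\end{abstract}

\tableofcontents

\section{Introduction}

Jones \cite{Jo} introduced a subgroup $\J$ of Thompson's group $F$ in order to encode oriented links. Golan and Sapir \cite{GS} proved that $\J$ is isomorphic to the Higman--Thompson group $F_3$. They also proved that it is the stabilizer of a set of dyadic fractions and is equal to its commensurator. Their proof rests on the fact that $\J$ is closed under \emph{addition}: the sum $f\oplus g$ acts as a copy of $f$ on $[0,\frac12]$ and as a copy of $g$ on $[\frac12,1]$. They obtained the same results for a series of subgroups $\J_n\cong F_{n+1}$.

A second series of subgroups closed under addition appeared later. Ren \cite{Ren} identified Jones' $3$-colorable subgroup with $F_4$, and Kodama and Takano \cite{KT} identified the $p$-colorable subgroups with groups $F_{2^n}$. In both series the isomorphism replaces every caret by a fixed binary tree. Isomorphisms of other kinds were found by Belk and Stott \cite{BS} and by Golan \cite{G3} for groups generated by fast sets of bumps, and by Golan \cite{G2} for Jones' ternary subgroup and for several maximal subgroups of $F$. A further class of examples is announced in \cite{G2}; we have not seen its description. Finiteness properties of closed subgroups of $F$ are studied in \cite{GS2,G4}.

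In this paper we treat all finitely generated subgroups which are closed under addition and have no fixed point in $(0,1)$. Let $n\ge1$ and $j\in\Z_n$. The \emph{weight} of a binary word with $k$ zeros and $l$ ones is $jk+l\in\Z_n$. Let $\J_{n,j}$ be the group of all elements of $F$ whose pairs of trees have corresponding branches of equal weights. Then $\J=\J_{2,0}$, and the two series above are $\J_{n,0}$ and $\J_{n,1}$. Put
\begin{equation}\label{e:G}
G_{n,j}=\la y_i,\ i\in\Z_n\mid y_i=y_{i+j}y_{i+1},\ i\in\Z_n\ra,\qquad N=\gcd(n,j)\,|G_{n,j}|.
\end{equation}

\begin{Theoremintro}\label{t:1}
The group $\J_{n,j}$ is finitely generated if and only if $G_{n,j}$ is finite. If $G_{n,j}$ is finite and $(n,j)\ne(7,2),(7,4)$, then $\J_{n,j}$ is isomorphic to $F_{N+1}$.
\end{Theoremintro}

The substitution $x_i=y_{-i}\iv$ turns \eqref{e:G} into the presentation $\la x_i\mid x_ix_{i+t}=x_{i+1}\ra$ of the Gilbert--Howie group $H(n,t)$ with $t=1-j$. By \cite{GH,COS} (see the survey \cite{Wi}), for $(n,j)\ne(9,3),(9,6)$ the group $G_{n,j}$ is finite exactly in the cases listed below, and has the order shown. The last column is given by Theorem \ref{t:1}.
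\begin{equation}\label{e:table}
\begin{array}{c|c|c}
(n,j)&|G_{n,j}|&\J_{n,j}\\ \hline
(n,0)&1&F_{n+1}\\
(n,1)&2^n-1&F_{2^n}\\
(2k,k),\ k\ge2&2^k+1&F_{k(2^k+1)+1}\\
(3,2)&8&F_9\\
(4,3)&24&F_{25}\\
(5,4)&120&F_{121}\\
(5,2),\ (5,3)&11&F_{12}\\
(6,4)&56&F_{113}\\
(8,6)&295245&F_{590491}\\
(7,2),\ (7,4)&29&\text{not determined}
\end{array}
\end{equation}
To our knowledge, only the first two entries of that column were known. For example, the elements of $F$ which preserve the number of ones minus the number of zeros modulo $n$ form a copy of $F_4$, $F_9$, $F_{25}$, $F_{121}$ for $n=2,3,4,5$, and a group which is not finitely generated for $n\ge6$.

Two cases need a comment. The groups $\J_{7,2}$ and $\J_{7,4}$ are exchanged by the \emph{flip}, the automorphism of $F$ induced by $t\mapsto1-t$. We show that they are of type $F_\infty$, but we could not decide whether they are isomorphic to $F_{30}$. For $G_{9,3}$ and $G_{9,6}$ finiteness is an open problem \cite{HW}, and Theorem \ref{t:1} is proved for these two pairs whatever the answer is.

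The next theorem says that there are essentially no other examples. A subgroup $H$ is \emph{closed} if it contains every element of $F$ which is piecewise in $H$. The groups $\J_{n,j}$ are closed, are closed under addition, and fix no point of $(0,1)$.

\begin{Theoremintro}\label{t:2}
Let $H$ be a finitely generated subgroup of $F$ which is closed under addition and fixes no point of $(0,1)$. Then, possibly after the flip,
$$[\J_{n,j},\J_{n,j}]\le H\le\J_{n,j}$$
for some pair $(n,j)$ with $G_{n,j}$ finite. If $H$ is also a closed subgroup, then $H\cong\J_{n,j}$, so $H$ is isomorphic to a Higman--Thompson group or to $\J_{7,2}$.
\end{Theoremintro}

The stabilizer of $\frac12$ shows that the assumption on fixed points is needed. The results of \cite{GS} on stabilizers and commensurators extend without exceptions.

\begin{Theoremintro}\label{t:3}
Suppose that $G_{n,j}$ is finite. Then $\J_{n,j}$ has $N$ orbits on the dyadic fractions in $(0,1)$, is the intersection of the stabilizers of these orbits in $F$, and is its own commensurator in $F$.
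\end{Theoremintro}

By Mackey's criterion \cite{Ma}, the representation of $F$ on $\ell^2(F/\J_{n,j})$ is then irreducible.

We deduce Theorem \ref{t:1} from a general statement. A \emph{permutation complex} (Definition \ref{d:perm}) is a directed $2$-complex in which every edge is subdivided by one cell, so that passing to the first or to the last edge of the subdivision permutes cyclically the edges leaving or entering each vertex.

\begin{Theoremintro}\label{t:4}
Let $K$ be a permutation complex with $N$ vertices in which no edge is a loop. If $K$ $3$-deforms to a wedge of $2$-spheres, then every diagram group of $K$ is isomorphic to $F_{N+1}$.
\end{Theoremintro}

Like \cite{BS,G3}, we transform one directed complex into another by the moves of Guba and Sapir. The new point is that for permutation complexes these moves can imitate arbitrary Andrews--Curtis moves, in which the directions of edges are ignored. The strategy is similar to Franks' realization of matrix operations by flow equivalences \cite{Fr}.

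Section \ref{s:2} collects the background on $F$, diagram groups and $3$-deformations. Theorem \ref{t:4} is proved in Section \ref{s:3}, Theorems \ref{t:1} and \ref{t:3} in Section \ref{s:4}, and Theorem \ref{t:2} in Section \ref{s:5}, which ends with open questions.

\section{Preliminaries}\label{s:2}

\subsection{Pairs of branches and addition}

We refer to \cite{CFP} for $F$ and to \cite{Br} for the groups $F_m$. Functions are composed from right to left. For a binary word $u$, let $[u]$ be the corresponding dyadic interval, $.u$ its left endpoint, and $\alpha_u\colon[0,1]\to[u]$ the increasing affine bijection. Thus $\alpha_{uv}=\alpha_u\alpha_v$. An element $f\in F$ has the \emph{pair of branches} $u\to v$ if $f\alpha_u=\alpha_v$. It then also has all the pairs $uw\to vw$.

Let $f_{[u]}$ be equal to $\alpha_uf\alpha_u\iv$ on $[u]$ and to the identity elsewhere. Then $f\oplus g=f_{[0]}g_{[1]}$. So a subgroup $H$ is closed under addition if and only if it contains $H_{[u]}=\{h_{[u]}\mid h\in H\}$ for all $u$.

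Let $U$ be a group with two marked elements $a,b$, and let $\bar u\in U$ be the value of the word $u$ under $0\mapsto a$, $1\mapsto b$. (The resulting equivalence relations on binary trees are studied in \cite{LW}.) The \emph{defect} of a pair $u\to v$ is $\bar v\bar u\iv$. It equals the defect of $uw\to vw$. Let $F(U)$ consist of the elements of $F$ all of whose pairs of branches have trivial defect. It suffices to check this on one pair of trees. The set $F(U)$ is a closed subgroup and is closed under addition. For $U=\Z_n$, $a=j$, $b=1$ it is $\J_{n,j}$.

For $H\le F$ write $u\equiv_Hv$ if some element of $H$ has the pair of branches $u\to v$. The following lemma is a form of the finiteness of the Stallings $2$-core \cite{G1}.

\begin{lemma}\label{l:finite}
Let $H\ne1$ be finitely generated and closed under addition. Then $\equiv_H$ has finitely many classes, and the group
$$U(H)=\la a,b\mid\bar u=\bar v\text{ whenever }u\equiv_Hv\ra$$
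is finite.
\end{lemma}

\begin{proof}
Choose $m$ such that for every word $v$ of length at least $m$, each generator of $H$ and its inverse have a pair of branches of the form $v\to v'$. Suppose that the class of $u$ contains no word shorter than $m$. By induction on word length in $H$, every element of $H$ has a pair of branches $u\to u'$. This fails for $h_{[u]}$ with $h\ne1$. So there are finitely many classes. Hence the submonoid of $U(H)$ generated by $a,b$ is finite. It is therefore a subgroup, and so it is all of $U(H)$.
\end{proof}

\subsection{Diagram groups of directed $2$-complexes}

We follow \cite{GuS2}. A \emph{directed $2$-complex} $K$ is a directed graph together with a set of \emph{cells} $p=q$, where $p,q$ are paths with the same initial vertex $\iota$ and the same terminal vertex $\tau$. Paths are directed and nonempty unless stated otherwise. We write $p\sim q$, and call the paths \emph{equivalent}, if one is obtained from the other by repeatedly replacing one side of a cell by the other side. The reduced $(p,p)$-diagrams over $K$ form the \emph{diagram group} $D(K,p)$.

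Equivalent paths give isomorphic groups. Passing to a covering complex and a lift of $p$ does not change the group, because diagrams lift uniquely. All diagram groups of the one-vertex complex $\la x\mid x=x^m\ra$ are isomorphic to $F_m$ \cite{GuS1,Br}. If $K$ is finite and has finitely many classes of paths, then its diagram groups are of type $F_\infty$ \cite[Theorem 9.3]{GuS2}.

By \cite[Theorem 4.1]{GuS2}, the following moves preserve $D(K,p)$ for every path $p$ in $K$.
\begin{itemize}
\item[(M1)] Add a new edge $t$ and a cell $t=u$, where $u$ is a path in $K$.
\item[(M2)] Replace a side of a cell by a path which is equivalent to it in the complex without that cell.
\end{itemize}
We write $K\approx K'$ if $K'$ is obtained from $K$ by these moves and their inverses. Then every diagram group of $K$ is isomorphic to a diagram group of $K'$. In particular, if $K$ has a cell $t=u$ and the edge $t$ does not occur in $u$, we can \emph{eliminate} $t$: substitute $u$ for $t$ in all other cells and delete $t$ and this cell.

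\subsection{Standard complexes}

A \emph{$3$-deformation} between finite $2$-complexes is a sequence of elementary expansions and collapses of dimension at most $3$. It lifts to finite covers. We call a finite connected $2$-complex \emph{standard} if it $3$-deforms to a wedge of $2$-spheres (possibly a point).

The \emph{Andrews--Curtis moves} on a tuple $(r_1,\dots,r_k)$ in a free group replace an entry $r_i$ by $r_i\iv$, by a conjugate of $r_i$, or by $r_ir_l$ with $l\ne i$. By Wright's theorem \cite{Wr}, \cite[Section 2]{HM}, two finite connected $2$-complexes $3$-deform to each other if and only if their presentations are related by Andrews--Curtis moves, changes of free basis, and adding or deleting a generator $y$ together with the relator $y$.

In particular, the following are $3$-deformations: contracting a tree, changing the attaching map of a cell by a homotopy in the rest of the complex, and eliminating an edge by means of a cell which passes through it exactly once. So (M1) and (M2) are $3$-deformations of the underlying complexes.

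A \emph{slide} replaces one entry of a tuple by an element congruent to it modulo the normal closure of the other entries. Call a tuple \emph{basic} if it consists of a free basis and at least one identity element. Call it \emph{trivial} if Andrews--Curtis moves make it basic.

\begin{lemma}\label{l:slides}
\begin{enumerate}
\item[(1)] If the complex of $\la Y\mid r_1,\dots,r_k\ra$ is standard and $k>|Y|$, then for all large $s$ the tuple $(r_1,\dots,r_k,t_1,\dots,t_s)$ is trivial in the free group on $Y\sqcup\{t_1,\dots,t_s\}$.
\item[(2)] Two trivial tuples of the same length in the same free group are connected by slides.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the sequence given by Wright's theorem, add all new generators at the start and delete none. A change of basis does not affect the relators as elements of the free group. So only Andrews--Curtis moves remain, and the final tuple is basic.

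(2) By Nielsen's theorem, any two basic tuples of the same length are connected by Andrews--Curtis moves. So it suffices to show that the set $S$ of tuples obtained by slides from one basic tuple $\beta$ is closed under these moves. The move $r_i\mapsto r_ir_l$ is a slide. Let $\mu$ invert the $i$th entry or conjugate it by a fixed element. If two tuples differ by a slide, so do their images under $\mu$. Hence we only need $\mu(\beta)\in S$. If the $i$th entry $r$ of $\beta$ is not $1$, we use an identity entry of $\beta$ and the slides
$$(r,1)\to(r,r)\to(\mu(r),r)\to(\mu(r),1).\qedhere$$
\end{proof}

\begin{lemma}\label{l:spheres}
Let $X$ be a finite connected $2$-complex with finite fundamental group. Suppose that $X$ $3$-deforms to the wedge of $s\ge0$ spheres and the complex of a presentation with at most $s+1$ generators. Then the universal cover of $X$ is standard.
\end{lemma}

\begin{proof}
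Let $g=|\pi_1X|$. The universal cover $3$-deforms to the complex of a presentation of the trivial group with at most $gs+1$ generators, in which $gs$ of the relators are equal to $1$. Since the group is trivial, a slide turns such a relator into any generator. So all generators but at most one can be eliminated. The Euclidean algorithm then turns the remaining relators into that generator and identity elements.
\end{proof}

\section{Permutation complexes}\label{s:3}

\subsection{The definition and the groupoid of paths}

Given a cell $e=\sigma(e)$, where $e$ is an edge, we denote the first and the last edges of $\sigma(e)$ by $\lambda(e)$ and $\rho(e)$.

\begin{definition}\label{d:perm}
A finite connected directed $2$-complex with edge set $E$ is a \emph{permutation complex} if its cells are $e=\sigma(e)$, one for each $e\in E$, every $\sigma(e)$ has length at least $2$, and
\begin{itemize}
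\item[(P1)] for every vertex $v$, the edges of $E$ leaving $v$ form one nonempty cycle of $\lambda$, and the edges of $E$ entering $v$ form one nonempty cycle of $\rho$.
\end{itemize}
\end{definition}

We need a slightly more general setting. Let $K$ be a finite complex with edge set $E\sqcup Z$ and with cells $e=\sigma(e)$, one for each $e\in E$. Call a path \emph{admissible} if its first and last edges are in $E$ and no two consecutive edges of it are in $Z$. Consider two more conditions.
\begin{itemize}
\item[(P2)] For every vertex $v$, some $\sigma(e)$ begins with two edges of $E$ which meet at $v$, and some $\sigma(e)$ ends with two edges of $E$ which meet at $v$.
\item[(P3)] Each $\sigma(e)$ is admissible and has at most one occurrence of an edge of $Z$. Each edge of $Z$ occurs in some $\sigma(e)$.
\end{itemize}
A permutation complex satisfies them with $Z=\emptyset$, since $\lambda$ and $\rho$ are onto. The next lemma extends the fact that certain semigroups of Fibonacci type are groups \cite{CRRT}.

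\begin{lemma}\label{l:groupoid}
If $K$ satisfies (P1)--(P3), then the natural map from the set of equivalence classes of admissible paths to the fundamental groupoid of $K$ is a bijection.
\end{lemma}

\begin{proof}
We use Green's relations. Write $p\GR q$ if $p\sim qs$ and $q\sim ps'$ for some possibly empty paths $s,s'$, and define $\GL$ dually. The relation $\GR$ is preserved by multiplication on the left. Call a path \emph{good} if it is $\GR$-related to an edge of $E$ and $\GL$-related to an edge of $E$.

Going around a cycle of $\lambda$, we see that all edges of $E$ leaving a vertex are $\GR$-related. Hence so are all good paths leaving that vertex. Dually, all good paths entering a vertex are $\GL$-related.

Let $p,q$ be good paths with $\tau(p)=\iota(q)=v$. By (P2), some $\sigma(e)$ begins with edges $x,y\in E$ meeting at $v$. Since $x\GR e$, we have $xy\GR x$. Writing $p\sim sx$, we get
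$$pq\sim sxq\GR sxy\GR sx\sim p.$$
Dually, $pq\GL q$. So a product of good paths is good.

In particular $x\sim xys$ and $y\sim s'xy$ for some $s,s'$. Put $\epsilon_v=ys$. Then $\epsilon_v\sim s'xys\sim s'x$, so $x\epsilon_v\sim x$ and $\epsilon_vy\sim y$. It follows that $\epsilon_v$ is good and acts as an identity on all good paths entering or leaving $v$.

Let $p$ be a good path from $v$ to $w$. Write $\epsilon_v\sim ps$ and $\epsilon_w\sim s'p$, and put $q=\epsilon_ws\epsilon_v\sim s'\epsilon_v$. Then $pq\sim\epsilon_v$ and $qp\sim\epsilon_w$. Hence $q\GR\epsilon_w$ and $q\GL\epsilon_v$, so $q$ is good. Thus the classes of good paths form a groupoid $\mathcal G$.

Applying a cell does not affect whether a path begins in $E$, ends in $E$, or has two consecutive edges in $Z$. So good paths are admissible. For the converse, let $z\in Z$ and $\sigma(e)=PzQ$. The paths $P,Q$ are good, so $z^*=\epsilon_{\iota(z)}z\epsilon_{\tau(z)}\sim P\iv eQ\iv$ is good. The class of an admissible path does not change if each $z\in Z$ in it is replaced by $z^*$. Hence admissible paths are good.

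We have also shown that $e\mapsto e$, $z\mapsto z^*$ respects the cells and defines a functor from the fundamental groupoid onto $\mathcal G$. Following it by the natural map gives the identity. So both maps are bijections.
\end{proof}

In particular, the graph of a permutation complex is strongly connected.

\subsection{Frames}

Let $\Gamma$ be a finite strongly connected directed graph with edge set $E$, and let $\Pi(\Gamma)$ be its fundamental groupoid. For each $e\in E$ choose paths $P_e$, $Q_e$ in $\Gamma$, with $P_e$ starting at $\iota(e)$ and $Q_e$ ending at $\tau(e)$. Add to $\Gamma$ new edges $z_e$ and the cells
$$e=P_ez_eQ_e,\qquad e\in E.$$
The resulting complex $\Phi$ satisfies (P3) with $Z=\{z_e\}$. We call it a \emph{frame} on $\Gamma$ if it also satisfies (P1) and (P2). If all $P_e,Q_e$ have length at least $2$, then (P2) follows from (P1).

The substitution $\theta(z_e)=P_e\iv eQ_e\iv$ identifies the fundamental groupoid of $\Phi$ with $\Pi(\Gamma)$. By Lemma \ref{l:groupoid}, it identifies the classes of admissible paths in a frame with the elements of $\Pi(\Gamma)$.

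Let $\omega=(\omega_e)_{e\in E}$, where $\omega_e\in\Pi(\Gamma)$ has the same endpoints as $e$. Choose admissible paths $w_e$ with $\theta(P_ew_eQ_e)=\omega_e$, and let $K(\Phi,\omega)$ be the frame $\Phi$ together with the cells
$$z_e=w_e,\qquad e\in E.$$
Different choices of the $w_e$ give complexes related by (M2).

Fix a base vertex and, for each vertex $v$, an element $\gamma_v\in\Pi(\Gamma)$ from the base vertex to $v$. The \emph{relators} of $\omega$ are
$$r_e=\gamma_{\iota(e)}\,\omega_ee\iv\gamma_{\iota(e)}\iv\in\pi_1(\Gamma).$$
This is a bijection between families $\omega$ and tuples in $\pi_1(\Gamma)$ indexed by $E$. Changing the $\gamma_v$ conjugates the relators. Eliminating the edges $z_e$ shows that $K(\Phi,\omega)$ $3$-deforms to $\Gamma$ with cells attached along the $r_e$.

\begin{lemma}\label{l:A}
If the relators of $\omega$ and $\omega'$ differ by a slide, then $K(\Phi,\omega)\approx K(\Phi,\omega')$.
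\end{lemma}

\begin{proof}
Suppose that the slide changes $r_e$. Remove the cell $z_e=w_e$. Equivalence in the remaining complex induces a congruence on the groupoid $\Pi(\Gamma)$ of admissible paths of $\Phi$. For $f\ne e$ we have $f\sim P_fw_fQ_f$, so this congruence identifies $f$ with $\omega_f$. Hence it identifies $\omega_e$ with $\omega'_e$, and so $w_e$ with $w'_e$. Now apply (M2).
\end{proof}

\begin{lemma}\label{l:B}
Let $\Phi,\Phi'$ be frames on $\Gamma$. Then $K(\Phi,\omega)\approx K(\Phi',\omega)$ in each of the following cases.
\begin{enumerate}
\item[(1)] $\Phi'$ is obtained from $\Phi$ by prolonging one $P_e$ on the right or one $Q_e$ on the left.
\item[(2)] The two frames have the same $\lambda$ and $\rho$, and every vertex of $\Gamma$ has at least two incoming and two outgoing edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, assume that $P_e$ is replaced by $P_es$. We may take $w_e=sw'$, where $w'$ is admissible and $\theta(P_esw'Q_e)=\omega_e$. Add an edge $z'$ and a cell $z'=w'$. Replace the cell $z_e=sw'$ by $z_e=sz'$, and eliminate $z_e$. The cells of the frame become those of $\Phi'$. Substituting $sz'$ for $z_e$ keeps paths admissible and preserves their values in $\Pi(\Gamma)$. So the result is $K(\Phi',\omega)$.

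(2) By (1) we may assume that all $P_e,Q_e$ in both frames have length at least $2$. If a single $P_e$ is cut down to its first edge $\lambda(e)$, we still have a frame, since another edge $\lambda(f)$ has the same terminal vertex. Applying (1) twice, we can therefore replace $P_e$ by the corresponding path of $\Phi'$. Do this for all $P_e$ and $Q_e$ in turn.
\end{proof}

\begin{lemma}\label{l:C}
Let $\Phi$ be a frame on $\Gamma$, and let $\Gamma'$ be $\Gamma$ with one more edge $t$. Let $\lambda',\rho'$ be obtained by inserting $t$ at arbitrary places in the cycle of $\lambda$ at $\iota(t)$ and in the cycle of $\rho$ at $\tau(t)$. Then $K(\Phi,\omega)\approx K(\Phi',\omega')$, where $\Phi'$ is a frame on $\Gamma'$ with permutations $\lambda',\rho'$, the family $\omega'$ extends $\omega$, and $\omega'_t\in\Pi(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\lambda'(e)=t$ and $\rho'(f)=t$. By Lemma \ref{l:B}(1) we may assume that all paths $P_g,Q_g$ have length at least $2$. Put $P=P_e$ and $Q=Q_f$, and choose a path $k$ in $\Gamma$ such that $u=PkQ$ is a path. Prolong $P_e$ to $ux$ and $Q_f$ to $yu$, where $x,y\in E$.

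Add the edge $t$ and the cell $t=u$, and use this cell to replace $P_e$ by $tx$ and $Q_f$ by $yt$. Then add an edge $z_t$ and a cell $z_t=k$, and replace the cell $t=u$ by $t=Pz_tQ$. We obtain $K(\Phi',\omega'')$ for a frame $\Phi'$ with permutations $\lambda',\rho'$. Here $\omega''_t=u$, and for $g\in E$ the element $\omega''_g$ becomes $\omega_g$ when $u$ is substituted for $t$. By Lemma \ref{l:A} we can replace each $\omega''_g$ by $\omega_g$.
\end{proof}

\subsection{Standard permutation complexes define $F_{N+1}$}

\begin{lemma}\label{l:D}
If $K$ is a permutation complex without loops, then $K\approx K(\Phi,\omega)$ for some $\Phi$ and $\omega$.
\end{lemma}

\begin{proof}
Suppose that $\sigma(e)=xy$ has length $2$. Since there are no loops, $x,y\ne e$, so we can eliminate $e$. This removes $e$ from its cycles of $\lambda$ and $\rho$, and gives a permutation complex without loops and with fewer edges. So we may assume that every $\sigma(e)$ has length at least $3$.

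The second edge $f$ of $\sigma(e)$ is not $e$, because $\lambda(e)$ is not a loop. By (M2) we can replace it by $\sigma(f)$, which changes neither $\lambda$ nor $\rho$. So we may assume that every $\sigma(e)$ has length at least $5$. Write $\sigma(e)=P_ew_eQ_e$ with $P_e,Q_e$ of length $2$. Add edges $z_e$ and cells $z_e=w_e$, and replace $\sigma(e)$ by $P_ez_eQ_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
Since there are no loops, $N\ge2$. Let $K_1=K$, and let $K_2$ be the universal cover of $\la x\mid x=x^{N+1}\ra$. The graph of $K_2$ is a cycle of length $N$. So $K_2$ is a permutation complex without loops, and it is standard by Lemma \ref{l:spheres}. Identify its vertices with those of $K_1$. It suffices to show that $K_1\approx K_2$.

By Lemma \ref{l:D}, $K_i\approx K(\Phi_i,\omega^i)$ for frames on graphs $\Gamma_1,\Gamma_2$, which we take to have disjoint edge sets. The relators of $\omega^i$ give a presentation whose complex is standard. It has $N-1\ge1$ more relators than generators.

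Let $\Gamma$ consist of $\Gamma_1$, $\Gamma_2$ and $s$ further edges, where $s$ is large. At each vertex, choose cyclic orders of the outgoing and of the incoming edges of $\Gamma$ which extend the cyclic orders given by both frames. Add the missing edges to $\Gamma_i$ one at a time, using Lemma \ref{l:C}. By Lemma \ref{l:B}(2) we get
$$K_i\approx K(\Phi,\tilde\omega^i),\qquad i=1,2,$$
with the same frame $\Phi$ on $\Gamma$.

If the elements $\gamma_v$ are taken in $\Pi(\Gamma_i)$, then the relators of $\tilde\omega^i$ are those of $\omega^i$ and one relator $\gamma_{\iota(t)}ut\iv\gamma_{\iota(t)}\iv$ for each added edge $t$. Here $u$ involves only edges present before $t$ was added. So the new relators complete a basis of $\pi_1(\Gamma_i)$ to a basis of $\pi_1(\Gamma)$. By Lemma \ref{l:slides}(1), the tuple of relators of $\tilde\omega^i$ is trivial, and this remains so for any choice of the $\gamma_v$. For a common choice, the two tuples are connected by slides by Lemma \ref{l:slides}(2). Lemma \ref{l:A} gives $K_1\approx K_2$.
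\end{proof}

\section{The subgroups $\protect\overrightarrow F_{n,j}$ and their properties}\label{s:4}

In this section $J=\J_{n,j}$, $G=G_{n,j}$, $d=\gcd(n,j)$, and $X$ is the complex of the presentation \eqref{e:G}.

\subsection{$\protect\overrightarrow F_{n,j}$ is the diagram group of a permutation complex}

Let $K'$ have vertex set $\Z_d$. For $i\in\Z_n$ and $v\in\Z_d$, let it have an edge $(i,v)$ from $i\bmod d$ to $v$ and a cell
$$(i,v)=(i+j,i+1)\,(i+1,v).$$
Label the empty word by $(0,1)$. If $u$ is labeled by an edge, label $u0$ and $u1$ by the two edges on the right side of its cell. The first coordinate of the label of $u$ is the weight of $u$.

A cell of $K'$ is determined by either of its sides. So forgetting labels takes reduced diagrams to reduced diagrams and embeds $D(K',(0,1))$ in $F$. The image consists of the pairs of trees in which corresponding leaves have equal labels. The labels of the leaves of a tree form a path ending at $1$, so they are determined by their first coordinates. Hence
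$$J\cong D(K',(0,1)).$$

Call $i+1-v\in\Z_d$ the index of $(i,v)$. The cell of an edge of index $k$ has edges of indices $0$ and $k+1$ on its right side. So we can eliminate the edges of indices $d-1,\dots,1$ in turn. We get a complex $K\approx K'$ with edges $e_i=(i,i+1)$ and cells
$$e_i=e_{i+j}e_{i+j+1}\cdots e_{i+j+d-1}\,e_{i+d},\qquad i\in\Z_n.$$
Both $j$ and $d$ generate the subgroup $d\Z_n$. Therefore $K$ is a permutation complex, and $J\cong D(K,e_0)$.

\begin{lemma}\label{l:wedge}
The complexes $K$ and $K'$ $3$-deform to the wedge of $X$ and $d-1$ spheres. The map $(i,v)\mapsto y_i$ induces an isomorphism $\pi_1K'\to G$.
\end{lemma}

\begin{proof}
For each $v\ne0$ add an edge $c_v$ from $0$ to $v$ and a cell $(0,v)=(0,0)c_v$. Modulo the cell of $(i,0)$, the cell of $(i,v)$ reads
$$(i,0)\iv(i,v)=(i+1,0)\iv(i+1,v).$$
For fixed $v\ne0$, the new cell and $n-1$ of these cells can thus be replaced by the cells $(i,v)=(i,0)c_v$, $i\in\Z_n$, and the last cell becomes a sphere. Eliminate the edges $(i,v)$ with $v\ne0$ and contract the tree formed by the $c_v$. The cells of the edges $y_i=(i,0)$ become the relations \eqref{e:G}.
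\end{proof}

\subsection{The coloring of dyadic fractions}

Let $\hG=G\rtimes\la c\ra$, where $c$ has order $n$ and $cy_ic\iv=y_{i+1}$. Mark the elements $a=c^j$ and $b=y_jc$. The group $\hG$ is generated by $b,c$ subject to $c^n=1$ and $y_0=y_jy_1$. We have $y_j=bc\iv$, $y_0=a\iv y_ja$ and $y_1=cy_0c\iv$, so the second relation is equivalent to $c=b\iv aba\iv b$. Hence
\begin{equation}\label{e:hG}
\hG=\la a,b\mid b^n=1,\ bab\iv=ab^ja\iv\ra.
\end{equation}

By Lemma \ref{l:wedge}, the universal cover of $K'$ has vertex set $G\times\Z_d$, and an edge $(g,i,v)$ from $(g,i\bmod d)$ to $(gy_i,v)$ for all $g,i,v$. The right side of the cell of this edge is $(g,i+j,i+1)(gy_{i+j},i+1,v)$. Identify $(g,i)$ with $gc^i\in\hG$. Passing to the left or to the right edge then multiplies this element on the right by $a$ or by $b$, and the vertices become the cosets in $\hG/\la a\ra$.

Lift the labels of words, giving the empty word the label $(1,0,1)$. The label of $u$ is then of the form $(\bar u,v)$ and starts at the vertex $\bar u\la a\ra$. Since diagrams lift, $J\le F(\hG)$. The quotient $\hG/G=\Z_n$ gives the opposite inclusion. Thus
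\begin{equation}\label{e:JG}
J=F(\hG).
\end{equation}

Define the \emph{color} of a dyadic fraction $.u\in(0,1)$ to be $\bar u\la a\ra$. It is not affected by trailing zeros, and $J$ preserves it by \eqref{e:JG}. For $j=0$ the color is the sum of digits modulo $n$.

\begin{lemma}\label{l:trans}
Let $s_1<\dots<s_k$ and $t_1<\dots<t_k$ be dyadic fractions in $(0,1)$ such that $s_i$ and $t_i$ have the same color for each $i$. Then some element of $J$ takes every $s_i$ to $t_i$.
\end{lemma}

\begin{proof}
Choose trees $S$ and $T$ whose subdivisions of $[0,1]$ contain the points $s_i$ and $t_i$ respectively. These points cut the paths of leaf labels in $K'$ into subpaths $p_0,\dots,p_k$ and $q_0,\dots,q_k$. The lifts of $p_i$ and $q_i$ have the same endpoints, so $p_i$ and $q_i$ are equal in the fundamental groupoid. By Lemma \ref{l:groupoid} for $K$, they are equivalent in $K'$. Insert the sum of $(p_i,q_i)$-diagrams, $i=0,\dots,k$, between the diagram of $S$ and the inverse of the diagram of $T$. This gives the required element.
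\end{proof}

The fractions $.1$, $.0^{kn}1$ and $.1^{kn}1$ have the same color for all $k$. So $J\ne1$, and $J$ fixes no point of $(0,1)$.

\subsection{The subgroup $\protect\overrightarrow F_{n,j}$ is isomorphic to $F_{N+1}$}

\begin{proposition}\label{p:standard}
If $G$ is finite and $(n,j)\ne(7,2),(7,4)$, then the universal cover of $K$ is standard.
\end{proposition}

\begin{proof}
By Lemma \ref{l:wedge} we may replace $K$ by the wedge of $X$ and $d-1$ spheres. The pair $(n,j)$ is in table \eqref{e:table} or is one of $(9,3)$, $(9,6)$.

\emph{Case 1: $(n,0)$, $(2k,k)$ with $k\ge2$, $(9,3)$, $(9,6)$, $(n,1)$ and $(6,4)$.} By Lemma \ref{l:spheres} it suffices to eliminate all but at most $d$ generators of \eqref{e:G}. The relations $y_{i+1}=y_{i+j}\iv y_i$ eliminate successively the generators with subscripts congruent to $1,\dots,d-1$ modulo $d$. This leaves $n/d$ generators, which is enough in the first four cases. For $(n,1)$ the relations $y_i=y_{i+1}^2$ leave one generator. For $(6,4)$ the relations
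$$y_0=y_4y_1,\quad y_3=y_1y_4,\quad y_2=y_0y_3,\quad y_4=y_2y_5$$
eliminate $y_4,y_3,y_2,y_5$ and leave $d=2$ generators.

\emph{Case 2: $(8,6)$.} Here $d=2$. The homomorphism $G\to\Z_5$, $y_i\mapsto2^i$, defines a $5$-fold cover, which consists of a cover $X_1$ of $X$ and five spheres. The complex $X_1$ has edges $y_{i,v}$ from $v$ to $v+2^i$, where $v\in\Z_5$, and cells
$$y_{i,v}=y_{i+6,v}\,y_{i+1,v-2^i}.$$
Let $A_v,B_v,C_v,D_v$ be the pairs of edges $\{y_{i,v},y_{i+4,v}\}$ for $i=0,1,2,3$. The cells also come in pairs, which involve the triples
$$\{A_v,C_v,B_{v-1}\},\quad\{B_v,D_v,C_{v-2}\},\quad\{A_v,C_v,D_{v+1}\},\quad\{B_v,D_v,A_{v+2}\}.$$
The two cells of a triple express the two edges of any of its members through the edges of the other two members. Starting with $A_0,C_0,A_2,C_2$, we eliminate in this way
$$B_4,\,D_1,\,B_1,\,D_3,\,C_4,\,A_3,\,D_4,\,A_1,\,B_3,\,C_1,\,B_0,\,D_2,\,C_3,\,B_2,\,A_4,\,D_0,$$
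in this order. Eight edges on five vertices remain. Contracting a spanning tree leaves four generators, and Lemma \ref{l:spheres} applies with $s=5$.

\emph{Case 3: $(5,2)$ and $(5,3)$.} Here $d=1$. The substitution $y_i\mapsto y_{2i}\iv$ turns the second presentation into the first, so let $j=2$. Put $p=y_3$ and $q=y_2$, and eliminate $y_4=qp\iv$, $y_1=pq$ and $y_0=qpq$. The remaining relations are $qpq^2=p^2$ and $pq^2pqp=q$. The first gives $pq^2=q\iv p^2$ and $qp=p^2q^{-2}$, and these turn the second into $p^5=q^4$. So $X$ $3$-deforms to the complex of
$$\la p,q\mid p^5=q^4,\ r=1\ra,\qquad r=qpq^2p^{-2}.$$
The group is $\Z_{11}$, with $q\mapsto1$ and $p\mapsto3$. It is generated by $p^5$. So in the universal cover the eleven lifts of the second cell are attached along the loops $p^{5k}rp^{-5k}$, $0\le k\le10$. Since $p^5$ is central in $\la p,q\mid p^5=q^4\ra$, these loops are homotopic modulo the lifts of the first cell. Thus ten of the lifts can be replaced by spheres.

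The graph of the cover has rank $12$. A lift of the first cell passes through nine distinct edges, so one edge can be eliminated. Now Lemma \ref{l:spheres} applies to this simply connected complex with $s=10$.

\emph{Case 4: $(n,n-1)$ for $n=3,4,5$.} Here $d=1$, and \eqref{e:G} is the Sieradski presentation. Let $M$ be the $n$-fold cyclic cover of $S^3$ branched over the trefoil. Then $M$ with an open ball removed collapses to $X$ (\cite{Si,CHK}, see also \cite[Theorem 2]{HW}). For $n\le5$ the universal cover of $M$ is $S^3$ \cite{Mi}. So $S^3$ with $|G|$ disjoint open balls removed collapses to the universal cover of $X$. It also collapses to a wedge of $2$-spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
If $J$ is finitely generated, then $U(J)$ is finite by Lemma \ref{l:finite}. By \eqref{e:JG} it maps onto $\hG$, so $G$ is finite. Conversely, if $G$ is finite, then $K$ has finitely many classes of paths by Lemmas \ref{l:groupoid} and \ref{l:wedge}. So $J$ is of type $F_\infty$.

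Now let $G$ be finite and $(n,j)\ne(7,2),(7,4)$. If $N=1$, then $n=1$ by table \eqref{e:table}, and $J=F=F_2$. Let $N>1$. The universal cover of $K$ is a permutation complex with $N$ vertices, and $J$ is one of its diagram groups. It has no loops. This is clear if $d>1$. If $d=1$, then $G\ne1$, and the generators $y_i$ are all nontrivial because they are conjugate in $\hG$. By Proposition \ref{p:standard} and Theorem \ref{t:4}, $J\cong F_{N+1}$.
\end{proof}

\subsection{$\protect\overrightarrow F_{n,j}$ is the stabilizer of the coloring}

In this subsection $G$ is finite. Then every element of $\hG$ is the value of a word containing the digit $1$. So each of the $N$ colors occurs in every interval.

\begin{lemma}\label{l:normal}
Every nontrivial normal subgroup $M$ of $J$ contains $[J,J]$ and is transitive on the dyadic fractions of each color.
\end{lemma}

\begin{proof}
This is the usual commutator argument. Some element of $M$ moves some open interval off itself. By Lemma \ref{l:trans}, any compact subinterval of $(0,1)$ can be mapped into that interval by an element of $J$. Hence every compact subinterval is moved off itself by an element of $M$, in whichever direction we wish.

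Let $J_-$ and $J_+$ consist of the elements of $J$ which are trivial near $1$ and near $0$ respectively. Given $f\in J$, choose a dyadic $s$ with $s,f(s)<\frac12$, and $g\in J$ with $g(s)=f(s)$ and $g(\frac12)=\frac12$. The map equal to $f$ on $[0,s]$, to $g$ on $[s,\frac12]$ and to the identity elsewhere is in $J_-$. Thus $J=J_-J_+$.

If $f\in J_-$ and $g\in J_+$, then $f$ and $mgm\iv$ have disjoint supports for some $m\in M$. So $J_-$ and $J_+$ commute modulo $M$. Each of them is cyclic modulo $J_-\cap J_+$, whose image in $J/M$ is central. Hence $J/M$ is abelian.

Let $s,t$ have the same color, and let $r<s,t$ be dyadic. By Lemma \ref{l:trans}, and since $J$ is closed, some $g\in J$ is trivial on $[0,r]$ and takes $s$ to $t$. Choose $m\in M$ with $m(s)<r$. Then $gm\iv g\iv m\in M$ takes $s$ to $t$.
\end{proof}

\begin{lemma}\label{l:faithful}
The action of $\hG$ on $\hG/\la a\ra$ is faithful.
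\end{lemma}

\begin{proof}
The kernel is $\la c^m\ra$ for some $m$ with $d\mid m\mid n$. It is normal and meets $G$ trivially, so it centralizes $G$. Hence $y_{i+m}=y_i$ and $G\cong G_{m,j}$. Suppose that $m<n$, so that $j\ne0$.

If $m=d$, then $G\cong G_{d,0}=1$. This contradicts table \eqref{e:table}. It is also impossible for $(9,3)$ and $(9,6)$, because of the homomorphisms $y_i\mapsto12^i\in\Z_{37}$ and $y_i\mapsto9^i\in\Z_{19}$.

If $m>d$, then $n/d$ is composite, so $(n,j)$ is $(n,1)$, $(4,3)$ or $(8,6)$. The order of $G_{m,j}$ is then $2^m-1$, $3$ or $5$ respectively, which is less than $|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Lemma \ref{l:trans}, the orbits of $J$ are the $N$ color classes.

Suppose that $f\in F$ permutes the color classes, and let $u\to v$ be a pair of branches of $f$. Since $f(.uw)=.vw$ for all $w$, the induced permutation of $\hG/\la a\ra$ is left multiplication by the defect $\bar v\bar u\iv$. By Lemma \ref{l:faithful}, all pairs of branches of $f$ have the same defect $g$. The leftmost pair gives $g\in\la a\ra$, and the rightmost gives $g\in\la b\ra$. So $g$ is a central element lying in $\la a\ra$, and $g=1$ by Lemma \ref{l:faithful}. Thus $f\in J$. In particular, $J$ is the intersection of the stabilizers of the color classes.

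If $f$ commensurates $J$, then $J\cap f\iv Jf$ contains a nontrivial normal subgroup of $J$. By Lemma \ref{l:normal}, $f$ takes fractions of equal colors to fractions of equal colors, and so does $f\iv$. So $f$ permutes the color classes, and $f\in J$.
\end{proof}

\section{Arbitrary subgroups closed under addition}\label{s:5}

Let $H$ be as in Theorem \ref{t:2}. Since $H$ has no fixed point in $(0,1)$, each of its orbits there accumulates at $0$ and at $1$. Since it is also finitely generated, it has an element with nontrivial slope at $0$ and an element with nontrivial slope at $1$.

\subsection{The subgroup $H$ is contained in some $\protect\overrightarrow F_{n,j}$}

For $\mu=(i,k)\in\Z^2$, let $\kappa_\mu$ be the germ which fixes $\frac12$ and has slope $2^{-i}$ to the right and $2^{-k}$ to the left of it. Let $f\in F$ and let $s\in(0,1)$ be dyadic. Write $s=.u1$ and $f(s)=.v1$. Then, near $\frac12$,
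\begin{equation}\label{e:jump}
f\alpha_u=\alpha_v\kappa_\mu
\end{equation}
for a unique $\mu$, which we call the \emph{jump} of $f$ at $s$.

Let $\Lambda\le\Z^2$ be generated by all jumps of all elements of $H$. If $h\in H$ has slope $2^{-i}$ at $0$ and $2^{-k}$ at $1$, then the germs of $h_{[1]}$ and $h_{[0]}$ at $\frac12$ are $\kappa_{(i,0)}$ and $\kappa_{(0,k)}$. So the $\mu$ for which $\kappa_\mu$ is the germ of an element of $H$ form a subgroup $\Lambda_0\le\Lambda$ of finite index in $\Z^2$.

\begin{lemma}\label{l:lattice}
Possibly after the flip, $\Lambda$ is generated by $(1,j)$ and $(0,n)$ for some $j$ and some $n\ge1$, and $U(H)$ is the group \eqref{e:hG}. The group $G_{n,j}$ is finite, $H\le\J_{n,j}$, and all jumps of elements of $\J_{n,j}$ lie in $\Lambda$.
\end{lemma}

\begin{proof}
Consider any group with marked elements $a,b$. In the situation of \eqref{e:jump}, $f$ has the pairs of branches $u10^m\to v10^{m+i}$ and $u01^m\to v01^{m+k}$ for large $m$. Their defects are
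\begin{equation}\label{e:defects}
\bar v\,ba^ib\iv\,\bar u\iv\qquad\text{and}\qquad\bar v\,ab^ka\iv\,\bar u\iv.
\end{equation}
So the defects on the two sides of $s$ agree if and only if the relation
$$R(i,k)\colon\quad ba^ib\iv=ab^ka\iv$$
holds. The pairs $(i,k)$ for which it holds form a subgroup of $\Z^2$. If $h\in H$ has slope $2^{-i}$ at $0$, then $(i,0)\in\Lambda$, and the leftmost defect $a^i$ of $h$ is trivial exactly when $R(i,0)$ holds. Moving from left to right, we see that all defects of all elements of $H$ are trivial if and only if $R(\mu)$ holds for all $\mu\in\Lambda$. Therefore
$$U(H)=\la a,b\mid R(\mu),\ \mu\in\Lambda\ra.$$

Let $i_0\Z$ and $k_0\Z$, with $i_0,k_0\ge1$, be the two projections of $\Lambda$. Then $U(H)$ maps onto $\Z_{i_0}*\Z_{k_0}$. Since $U(H)$ is finite by Lemma \ref{l:finite}, $i_0=1$ or $k_0=1$. The flip exchanges the coordinates, so we may assume that $i_0=1$. Then $\Lambda$ has generators $(1,j)$ and $(0,n)$, and $R(1,j)$, $R(0,n)$ are the relations \eqref{e:hG}. So $G_{n,j}$ is finite, and $H\le F(\hG)=\J_{n,j}$. Finally, in $\Z_n$ the relation $R(i,k)$ reads $ij\equiv k\pmod n$, which means that $(i,k)\in\Lambda$.
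\end{proof}

\subsection{The subgroup $H$ contains the derived subgroup of $\protect\overrightarrow F_{n,j}$}

From now on $J=\J_{n,j}$ is the group given by Lemma \ref{l:lattice}.

\begin{lemma}\label{l:local}
For every $f\in J$ and $s\in(0,1)$, some element of $H$ agrees with $f$ on a neighborhood of $s$.
\end{lemma}

\begin{proof}
Let $t\in(0,1)$ be non-dyadic or equal to $\frac12$. Let $Y_t$ be the set of classes $H\gamma$, where $\gamma$ is the germ at $t$ of an element of $F$. Let $o$ be the class of the identity germ. Since $\alpha_uh=h_{[u]}\alpha_u$, binary words act on $Y_t$ by $u\cdot H\gamma=H\alpha_u\gamma$. Words related by $\equiv_H$ act in the same way. Every class contains a germ taking $t$ into $(0,\frac12)$ and a germ taking $t$ into $(\frac12,1)$. So both letters act surjectively.

The set $Y_t$ is finite. Indeed, if $t$ is non-dyadic, any finitely many germs can be written as $\alpha_v\alpha_u\iv$ with a common $u$, and the class of such a germ depends only on the $\equiv_H$-class of $v$. If $t=\frac12$, every germ is of the form $\alpha_v\kappa_\mu$, and its class depends only on the $\equiv_H$-class of $v$ and on $\mu+\Lambda_0$. Hence the letters act by permutations, and $U(H)=\hG$ acts on $Y_t$.

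Let $s$ be non-dyadic. Take a pair of branches $u\to v$ of $f$ with $s\in[u]$, and put $t=\alpha_u\iv(s)$. Since $\bar u=\bar v$, we have $H\alpha_u=H\alpha_v$ in $Y_t$. So $f=\alpha_v\alpha_u\iv$ agrees with an element of $H$ near $s$.

Let $s$ be dyadic, and put $t=\frac12$. The germs $\kappa_\mu$ act on $Y_t$ on the right, and this action commutes with that of $\hG$. Define a homomorphism $\psi\colon\Lambda\to\hG$ by $\psi(i,k)=ba^ib\iv$. With the notation of \eqref{e:jump}, we have $\bar u=\bar v\psi(\mu)$ by \eqref{e:defects}. The element $f$ agrees with an element of $H$ near $s$ if and only if $\bar uo=\bar vo\kappa_\mu$, that is,
$$\psi(\mu)o=o\kappa_\mu.$$
This condition depends only on the jump $\mu$. It defines a subgroup of $\Lambda$, and it holds for all jumps of elements of $H$. So it holds for all $\mu\in\Lambda$.
\end{proof}

The local approximations can be glued by commutators, in the spirit of \cite{G1}.

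\begin{lemma}\label{l:glue}
For every $f\in J$ and every compact interval in $(0,1)$, some element of $H$ agrees with $f$ on that interval.
\end{lemma}

\begin{proof}
For $r\in(0,1)$ let $H_r$ consist of the elements of $H$ which are trivial on $[0,r]$. We claim that $H_r$ fixes no point $s\in(r,1)$. A non-dyadic $s$ is moved by $H_{[u]}$ for a small interval $[u]$ containing it. Let $s=.u1$ be dyadic. Choose $g\in H$ with $g(\frac12)>\frac12$. Some element of $g\iv H_{[1]}g$ moves $\frac12$, and it is trivial near $0$. Conjugating it by an element of $H_{[0]}$, we get $h\in H$ which moves $\frac12$ and is trivial on $[0,\frac12-\varepsilon]$, for any given $\varepsilon>0$. For small $\varepsilon$, the element $h_{[u]}$ lies in $H_r$ and moves $s$. This proves the claim. So every orbit of $H_r$ in $(r,1)$ accumulates at $r$.

Now let $x\le r<y<z$, and suppose that $h_1,h_2\in H$ agree with $f$ on $[x,y]$ and on $[r,z]$ respectively. Then $k=h_1\iv h_2$ is trivial on $[r,y]$. Choose $g\in H_r$ with $g(z)<y$. The element $k'=kg\iv k\iv g$ is trivial on $[0,r]$ and agrees with $k$ on $[r,z]$. So $h_1k'$ agrees with $f$ on $[x,z]$. Lemma \ref{l:local} and compactness complete the proof.
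\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
The elements of $H$ which are trivial near $0$ and near $1$ form a subgroup. It is nontrivial, since it contains $H_{[01]}$, and it is normal in $J$ by Lemma \ref{l:glue}. By Lemmas \ref{l:normal} and \ref{l:lattice}, $[J,J]\le H\le J$.

Suppose that $H$ is closed. By Lemma \ref{l:glue} it contains all elements of $J$ which are trivial near both endpoints. Both groups are closed under addition, so the pairs $(\log_2f'(0),\log_2f'(1))$ form groups $p\Z\times q\Z$ for $J$ and $p'\Z\times q'\Z$ for $H$, with $p,q,p',q'\ge1$. Thus $H$ consists of all elements of $J$ for which this pair lies in $p'\Z\times q'\Z$. By \eqref{e:JG}, $a^p=a^{p'}=b^q=b^{q'}=1$.

It remains to conjugate $J$ onto $H$ (for $J=F$ such an isomorphism is due to Bleak and Wassink \cite{BW}). By Lemma \ref{l:trans}, an element of $J$ takes the points $.0^p1$, $\frac12$, $.1^q1$ to $.0^{p'}1$, $\frac12$, $.1^{q'}1$. Extend its restriction to $[.0^p1,\,.1^q1]$ to a homeomorphism $\phi$ of $[0,1]$ by the rules
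$$\phi\alpha_{0^p}=\alpha_{0^{p'}}\phi\ \text{ on }[0,\tfrac12],\qquad\phi\alpha_{1^q}=\alpha_{1^{q'}}\phi\ \text{ on }[\tfrac12,1].$$
On every compact subinterval of $(0,1)$, the map $\phi$ is given by finitely many pairs of branches with trivial defect. At each endpoint, it conjugates the group of germs of $J$ onto that of $H$. Hence $\phi J\phi\iv=H$. The last assertion of the theorem now follows from Theorem \ref{t:1}.
\end{proof}

\subsection{Some open questions}

\begin{problem}
Is $\J_{7,2}$ isomorphic to $F_{30}$?
\end{problem}

The group $G_{7,2}$ is the Fibonacci group $F(2,7)$, whose order was first found by machine (see \cite{Ha}). By Theorem \ref{t:4}, it suffices to show that the universal cover of its presentation complex, which has $29$ vertices and $203$ triangles, is standard. A negative answer would therefore disprove the generalized Andrews--Curtis conjecture \cite{HM}.

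\begin{problem}
Let $K$ be a simply connected permutation complex without loops whose diagram groups are Higman--Thompson groups. Must $K$ be standard?
\end{problem}

\begin{problem}
The group $\J$ is generated by $x_0x_1$, $x_1x_2$, $x_2x_3$, where the $x_i$ are the standard generators of $F$ \cite{GS}. Find similarly explicit generators of the groups $\J_{2k,k}$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BS} J. Belk, L. Stott, Pseudo-$F_4$ is isomorphic to $F_4$, arXiv preprint, 2023.

\bibitem{BW} C. Bleak, B. Wassink, Finite index subgroups of R. Thompson's group $F$, arXiv preprint, 2007.

\bibitem{Br} K. S. Brown, Finiteness properties of groups, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{CRRT} C. M. Campbell, E. F. Robertson, N. Ru\v skuc, R. M. Thomas, Fibonacci semigroups, J. Pure Appl. Algebra 94 (1994), 49--57.

\bibitem{CFP} J. W. Cannon, W. J. Floyd, W. R. Parry, Introductory notes on Richard Thompson's groups, Enseign. Math. (2) 42 (1996), 215--256.

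\bibitem{CHK} A. Cavicchioli, F. Hegenbarth, A. C. Kim, A geometric study of Sieradski groups, Algebra Colloq. 5 (1998), 203--217.

\bibitem{COS} A. Cavicchioli, E. A. O'Brien, F. Spaggiari, On some questions about a family of cyclically presented groups, J. Algebra 320 (2008), 4063--4072.

\bibitem{Fr} J. Franks, Flow equivalence of subshifts of finite type, Ergodic Theory Dynam. Systems 4 (1984), 53--66.

\bibitem{GH} N. D. Gilbert, J. Howie, LOG groups and cyclically presented groups, J. Algebra 174 (1995), 118--131.

\bibitem{G1} G. Golan, The generation problem in Thompson group $F$, arXiv:1608.02572.

\bibitem{G2} G. Golan, Higman--Thompson groups $F_n$ all the way down, arXiv:2607.04038.

\bibitem{G3} G. Golan, Irreducible fast sets of bump homeomorphisms generate copies of Thompson's groups $F_n$, arXiv:2607.10961.

\bibitem{G4} G. Golan, Finiteness properties of closed subgroups of Thompson's group $F$, arXiv:2609.14702.

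\bibitem{GS} G. Golan, M. Sapir, On Jones' subgroup of R. Thompson group $F$, J. Algebra 470 (2017), 122--159.

\bibitem{GS2} G. Golan, M. Sapir, On closed subgroups of the R. Thompson group $F$, arXiv:2105.00531.

\bibitem{GuS1} V. Guba, M. Sapir, Diagram groups, Mem. Amer. Math. Soc. 130 (1997), no. 620.

\bibitem{GuS2} V. Guba, M. Sapir, Diagram groups and directed $2$-complexes: homotopy and homology, J. Pure Appl. Algebra 205 (2006), 1--47.

\bibitem{Ha} G. Havas, Computer aided determination of a Fibonacci group, Bull. Austral. Math. Soc. 15 (1976), 297--305.

\bibitem{HM} C. Hog-Angeloni, W. Metzler, Geometric aspects of two-dimensional complexes, in: Two-dimensional homotopy and combinatorial group theory, London Math. Soc. Lecture Note Ser. 197, Cambridge Univ. Press, 1993.

\bibitem{HW} J. Howie, G. Williams, Fibonacci type presentations and $3$-manifolds, arXiv:1605.06412.

\bibitem{Jo} V. F. R. Jones, Some unitary representations of Thompson's groups $F$ and $T$, J. Comb. Algebra 1 (2017), 1--44.

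\bibitem{KT} Y. Kodama, A. Takano, The $p$-colorable subgroup of Thompson's group, arXiv:2302.10060.

\bibitem{LW} E. Lehtonen, T. Waldhauser, Associativity conditions for linear quasigroups and equivalence relations on binary trees, arXiv preprint, 2023.

\bibitem{Ma} G. W. Mackey, The theory of unitary group representations, Univ. of Chicago Press, 1976.

\bibitem{Mi} J. Milnor, On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$, in: Knots, groups, and $3$-manifolds, Ann. of Math. Studies 84, Princeton Univ. Press, 1975, 175--225.

\bibitem{Ren} Y. Ren, From skein theory to presentations for Thompson group, arXiv:1609.04077.

\bibitem{Si} A. J. Sieradski, Combinatorial squashings, $3$-manifolds, and the third homology of groups, Invent. Math. 84 (1986), 121--139.

\bibitem{Wi} G. Williams, Groups of Fibonacci type revisited, Internat. J. Algebra Comput. 22 (2012).

\bibitem{Wr} P. Wright, Group presentations and formal deformations, Trans. Amer. Math. Soc. 208 (1975), 161--169.

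\end{thebibliography}

\end{document}
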